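\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\PDA}{\mathrm{PDA}}
\newcommand{\DPDA}{\mathrm{DPDA}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\aut}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Maximal Succinctness Gaps for\\ History-deterministic Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guha, Jecker, Lehtinen and Zimmermann proved that history-deterministic pushdown automata (HD-PDA) on finite words can be exponentially smaller than deterministic ones (DPDA), and that unrestricted pushdown automata (PDA) can be doubly exponentially smaller than HD-PDA.

We determine the second gap exactly: up to a computable change of argument, it is the second busy beaver function. It therefore eventually exceeds every function computable from the halting problem, has Turing degree $\mathbf{0}''$, and is as large as the entire gap between PDA and DPDA.

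In the first gap, we replace DPDA by the much larger class of finitely ambiguous PDA and obtain the same exact growth. Even on deterministic context-free languages, the gap from HD-PDA to finitely ambiguous PDA has no computable bound.

The upper bound on the second gap rests on a pumping argument for resolvers, which shows that history-determinism of PDA is a $\Pi_1$ property.
\end{abstract}

\section{Introduction}

An automaton is history-deterministic (HD) if its accepting runs can be built letter by letter, without seeing the rest of the input~\cite{HP06,Col09,LZ22}. Guha, Jecker, Lehtinen and Zimmermann placed HD-PDA on finite words strictly between DPDA and PDA. They proved an exponential succinctness gap between HD-PDA and DPDA, and a doubly exponential one between PDA and HD-PDA~\cite[Theorem~5.1]{GJLZ24}. They left the true sizes of these gaps open, as does the later work of Bedi and Lehtinen~\cite{BL25}.

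The natural yardstick is the gap between PDA and DPDA. It has no computable bound~\cite{Val76,Har80}, and Beigel and Gasarch showed that it has Turing degree $\mathbf{0}''$~\cite{BG16}. We measure such growth by the \emph{second busy beaver function}~$\beta$: the value $\beta(n)$ is the largest number that occurs in a finite computably enumerable set with index at most~$n$. This function outgrows everything computable from the halting problem, including the ordinary busy beaver function.

We show that the gap between PDA and HD-PDA grows exactly like $\beta$. The lower bound holds for co-finite languages and for PDA that make a single binary guess. For the upper bound, the obstacle is that $\eps$-transitions give a resolver infinitely many choices at each letter. The definition of history-determinism thus quantifies over strategies in an infinitely branching game, and is not visibly arithmetical. We prove that finitely many choices, which can be computed, always suffice.

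We then show that HD-PDA gain just as much over \emph{finitely ambiguous} PDA, that is, PDA with a bounded number of accepting runs per word. This gap also grows exactly like $\beta$, already on unions of two deterministic context-free languages (DCFL). So history-determinism and finite ambiguity are each maximally succinct with respect to the other. On DCFL, the same construction rules out every computable bound, whatever finite degree of ambiguity is allowed. We do not determine the exact growth of the gap from HD-PDA to DPDA themselves.

\paragraph{Structure of the paper}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:hd} bounds the choices a resolver needs. The main theorem is stated and proved in Section~\ref{sec:succ}, and Section~\ref{sec:conc} lists what remains open.

\paragraph{Related work}
Deriving succinctness gaps from invalid computations goes back to Meyer and Fischer~\cite{MF71}, Valiant~\cite{Val76} and Hartmanis~\cite{Har80}. Hay~\cite{Hay82} and Beigel and Gasarch~\cite{BG16} refined the method to locate Turing degrees, and our recursion-theoretic arguments follow theirs. The general theorem of~\cite{BG16} does not apply here: it needs one of the two classes to be closed under complement, and the target class to be effectively enumerable.

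Non-recursive gaps between degrees of ambiguity were studied by Schmidt and Szymanski~\cite{SS77} and by Herzog~\cite{Her97}. Bedi and Lehtinen~\cite{BL25} proved a doubly exponential gap between explorable PDA and HD-PDA, and a non-recursive one between $2$-explorable PDA and DPDA.

Our HD-PDA store a word and then select the best of several linearly ordered options. This extends the automaton for $\{a^i\$a^j\$b^k\$ \mid k\le\max(i,j)\}$ in~\cite{GJLZ24}. Letting a competing run profit from an error in a computation is an idea from undecidability proofs for weighted automata~\cite{Kro94,ABK22}. The ambiguity argument adapts Ogden's method~\cite{Ogd68}, with excluded positions as introduced by Bader and Moura~\cite{BM82}.

\section{Preliminaries}\label{sec:prel}

We write $w^R$ for the reversal of $w$, and $w^{-1}L=\{v\mid wv\in L\}$.

\subsection{Pushdown automata}

We use the model of~\cite{GJLZ24}. A PDA $\aut=(Q,\Sigma,\Gamma,q_I,\Delta,F)$ has configurations $(q,\gamma)$ with $q\in Q$ and $\gamma\in\bot\Gamma^*$, the top of the stack being on the right. A transition reads a letter or $\eps$ and replaces the top symbol by at most two symbols. It never adds or removes $\bot$. The language $L(c)$ of a configuration $c$ consists of the words read by runs from $c$ to a final state, and $L(\aut)=L(q_I,\bot)$. The size of $\aut$ is $|Q|+|\Gamma|$. We fix the input alphabet $\Sigma$ to be the eleven letters used below, so there are finitely many PDA of each size, up to renaming. Our upper bounds hold over any fixed alphabet.

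For $a\in\Sigma$, an \emph{$a$-step} is a run made of any number of $\eps$-transitions followed by one $a$-transition. A \emph{strategy} from $c$ assigns runs from $c$ to the words of a prefix-closed set. It assigns the empty run to $\eps$, and the run for $wa$ extends the run for $w$ by an $a$-step. The strategy \emph{accepts} $w$ if the run for $w$ exists and ends in a final state. A configuration $c$ is \emph{HD} if some strategy from $c$ accepts all of $L(c)$, and $\aut$ is HD if $(q_I,\bot)$ is. This is the definition of~\cite{GJLZ24}, with the transitions chosen by a resolver grouped into steps.

\begin{rem}\label{rem:tight}
Let a strategy from $c$ accept all of $L(c)$, and let $w^{-1}L(c)\neq\emptyset$. Then the configuration $c'$ that it reaches on $w$ is HD, and $L(c')=w^{-1}L(c)$. Indeed, $L(c')\subseteq w^{-1}L(c)$, and the rest of the strategy accepts every word of $w^{-1}L(c)$ from $c'$.
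\end{rem}

A PDA is \emph{finitely ambiguous} if, for some $d$, every word has at most $d$ accepting runs. For grammars, we count derivation trees instead. We use two standard constructions~\cite{HU79,Her97}. A DPDA can be effectively turned into an equivalent PDA with at most one accepting run per word. A PDA can be effectively turned into a grammar in Chomsky normal form for its nonempty words, in which no word has more derivation trees than it had accepting runs.

\subsection{Succinctness gaps}

Let $\mathcal X$ and $\mathcal Y$ be classes of PDA. For each automaton in $\mathcal X$ of size at most $n$ that has an equivalent in $\mathcal Y$, take the least size of such an equivalent. Then $\gap(\mathcal X,\mathcal Y)(n)$ is the largest of these numbers, or $0$ if there is none. We consider the classes $\PDA$, $\DPDA$, $\HD$ (history-deterministic) and $\FA$ (finitely ambiguous).

Let $(\varphi_e)$ and $(W_e)$ be the standard numberings of the partial computable functions and the computably enumerable (c.e.) sets~\cite{Soa87}. Put
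\[
\beta(n)=\max\bigl(\{0\}\cup\{x\mid x\in W_e \text{ for some } e\le n \text{ with } W_e \text{ finite}\}\bigr).
\]
For nondecreasing $f$ and $g$, write $f\preceq g$ if there is a computable $t$ with $f(n)\le g(t(n))$ for all $n$. Write $f\approx g$ if $f\preceq g$ and $g\preceq f$. This is the precision to which $\beta$ is independent of the numbering.

\begin{lem}\label{lem:beta}
Let $f$ be nondecreasing.
\begin{enumerate}
\item If there are computable $\sigma$ and $\ell$ such that $x\le\ell(f(\sigma(e)))$ whenever $W_e$ is finite and $x\in W_e$, then $\beta\preceq f$.
\item If $\beta\preceq f$, then for every total $h$ computable from $\mathbf 0'$ we have $f(n)\ge h(n)$ for almost all $n$. Moreover, every function $F\ge f$ computes $\mathbf 0''$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\ell$ is strictly increasing. Compute from $e$ an index $e'$ of $\ell(W_e)$. If $W_e$ is finite and $x\in W_e$, then $\ell(x)\le\ell(f(\sigma(e')))$, so $x\le f(\sigma(e'))$. Take $t(n)=\max_{e\le n}\sigma(e')$.

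(2) Let $\beta(n)\le f(t(n))$ with $t$ computable and strictly increasing. By the limit lemma, $h(n)=\lim_s h(n,s)$ for a computable $h(n,s)$. Compute an index $e(i,m)$ of the finite set $\{h(n,s)\mid s\in\mathbb N,\ n\le\varphi_i(m)\}$, which is empty if $\varphi_i(m)$ diverges. Choose a computable, strictly increasing $E$ with $E(m)\ge e(i,m)$ for all $i\le m$. Now let $i$ be an index of $m\mapsto t(E(m+1))$. For $m\ge i$ and $t(E(m))\le n\le t(E(m+1))$, we get
\[
h(n)\le\beta(E(m))\le f(t(E(m)))\le f(n).
\]

If $F\ge f$, then $F(t(e))$ bounds the elements of $W_e$ whenever $W_e$ is finite. Applied to the set that contains only the halting time of a given machine, this shows that $F$ computes $\mathbf 0'$. Further, $W_e$ is finite if and only if it has no element above $F(t(e))$, which $\mathbf 0'$ can decide. As finiteness is $\Sigma_2$-complete, $F$ computes $\mathbf 0''$.
\end{proof}

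\subsection{Counter machines}

A \emph{machine} $M$ is a finite automaton over the six operations $\mathsf{inc}_i,\mathsf{dec}_i,\mathsf{zero}_i$ with $i\in\{1,2\}$, accepting only words of positive even length. A \emph{computation} is a prefix of an accepted word that can be executed on two counters starting at zero. Here $\mathsf{dec}_i$ requires counter $i$ to be positive and $\mathsf{zero}_i$ requires it to be zero. A computation is \emph{halting} if $M$ accepts it. Minsky's simulation of Turing machines~\cite{Min67}, padded to even length, gives the following.
\begin{itemize}
\item[(M1)] From $e$ one can compute a machine $M_e$ that has one halting computation for each $x\in W_e$, of length at least $x$, and no other halting computations. It guesses $x$ and then runs a deterministic test.
\item[(M2)] From a Turing machine $T$ one can compute a machine $M_T$ with this property: if $T$ halts after $x$ steps, then $M_T$ has finitely many computations, among them a halting one of length at least $x$.
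\end{itemize}

We encode time $t$ and counter values $m_1,m_2$ by the number $5^t2^{m_1}3^{m_2}$. An operation $o$ multiplies this number by $\rho(o)$, where
\[
\rho(\mathsf{inc}_1)=10,\quad\rho(\mathsf{inc}_2)=15,\quad\rho(\mathsf{dec}_1)=\tfrac52,\quad\rho(\mathsf{dec}_2)=\tfrac53,\quad\rho(\mathsf{zero}_i)=5.
\]
Whether $o$ is enabled is a test of divisibility by $2$ or $3$. A \emph{transcript} of $M$ is a word
\[
x=a^{c_1}o_1a^{c_2}o_2\cdots o_{n-1}a^{c_n}\qquad(c_j\ge1)
\]
such that $M$ accepts $o_1\cdots o_{n-1}$, each $c_j$ with $j<n$ passes the test of $o_j$, $c_1=1$, and $c_2=\rho(o_1)$. In particular, $n$ is odd and at least $3$. The transcripts form a regular language, computable from $M$.

Write $\rho_j=\rho(o_j)$. The transcript has an \emph{error at $j$}, for $3\le j\le n$, if $c_j\ne\rho_{j-1}c_{j-1}$. Error-free transcripts correspond bijectively to halting computations, and they satisfy $c_n\ge5^{n-1}\ge n$.

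\section{Recognising History-determinism}\label{sec:hd}

History-determinism of PDA is undecidable~\cite{LZ22,GJLZ24}. Here we show that its failure always has a finite witness.

\begin{thm}\label{thm:pi1}
The set of history-deterministic PDA is in $\Pi_1$.
\end{thm}

The proof rests on a computable bound for the height of the stack after a step.

\begin{lem}\label{lem:short}
Given a PDA $\aut$, a configuration $c$ and a letter $a$, one can compute a number $H(c,a)$ with the following property. If $c$ is HD and $a^{-1}L(c)\ne\emptyset$, then some $a$-step leads from $c$ to an HD configuration $(q,\gamma)$ with $L(q,\gamma)=a^{-1}L(c)$ and $|\gamma|\le H(c,a)$.
\end{lem}

\begin{proof}
Let $T=a^{-1}L(c)$, and let $S$ be the set of configurations reached from $c$ by an $a$-step. Every configuration in $S$ has its language contained in $T$. Call it \emph{optimal} if it is HD and its language is $T$. Under the hypotheses of the lemma, an optimal configuration exists by Remark~\ref{rem:tight}.

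The set $\{\gamma q\mid(q,\gamma)\in S\}$ is effectively regular~\cite{Buc64}. Fix a DFA for it, with $N$ states, and let $\delta(\gamma)$ be its state after reading the stack content $\gamma$. For $p\in Q$, put
\[
U(p,\gamma)=\bigcup\{L(p,\gamma'')\mid\gamma''\in\bot\Gamma^*,\ \delta(\gamma'')=\delta(\gamma)\}.
\]
Let $G(\gamma)$ be the set of pairs $(p,b)\in Q\times\Sigma$ such that some $b$-step leads from $(p,\gamma)$ to an HD configuration with language $b^{-1}U(p,\gamma)$. The \emph{type} of $\gamma$ is $(\delta(\gamma),G(\gamma))$. There are at most $H(c,a):=N\cdot2^{|Q||\Sigma|}$ types. We will not need to compute the type of any stack content.

We claim that if $(q,\gamma\eta)$ is optimal and $\gamma'$ has the same type as $\gamma$, then $(q,\gamma'\eta)$ is optimal. This implies the lemma, because in an optimal configuration of least height, the nonempty prefixes of the stack content must then have distinct types.

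Since $(q,\gamma'\eta)\in S$, it suffices to construct a strategy $\sigma'$ from it that accepts all of $T$. Let $\sigma$ be such a strategy from $(q,\gamma\eta)$. We only consider inputs that are prefixes of words in $T$. Say that a transition of a run \emph{touches} $\gamma$ if it is taken when the stack content is exactly $\gamma$. Until this happens, the same transitions can be taken with any other stack content in place of $\gamma$. So let $\sigma'$ copy $\sigma$ on all inputs whose run does not touch $\gamma$. On these inputs, both strategies end in the same state.

Now let $wb$, with $b\in\Sigma$, be an input whose run first touches $\gamma$ during its last step, in the configuration $(p,\gamma)$. The transitions before this point read $w$. For every $\gamma''$ with $\delta(\gamma'')=\delta(\gamma)$, they lead from $(q,\gamma''\eta)\in S$ to $(p,\gamma'')$. Hence $wL(p,\gamma'')\subseteq T$, and so $U(p,\gamma)\subseteq w^{-1}T$.

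The rest of the run is a $b$-step from $(p,\gamma)$ to some configuration $c'$. By Remark~\ref{rem:tight}, $c'$ is HD and
\[
(wb)^{-1}T=L(c')\subseteq b^{-1}L(p,\gamma)\subseteq b^{-1}U(p,\gamma)\subseteq(wb)^{-1}T.
\]
All these languages are therefore equal, and $(p,b)\in G(\gamma)=G(\gamma')$. As $U(p,\gamma')=U(p,\gamma)$, some $b$-step leads from $(p,\gamma')$ to an HD configuration with language $(wb)^{-1}T$. On $wb$, let $\sigma'$ copy $\sigma$ until it reaches $(p,\gamma')$ and then take this step. From there on, it follows a strategy that accepts all of $(wb)^{-1}T$. Thus $\sigma'$ accepts all of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi1}]
A \emph{table of depth $k$} maps a prefix-closed set of words of length at most $k$ to configurations, subject to three conditions:
\begin{itemize}
\item $\eps$ is mapped to the initial configuration;
\item if $w$ is mapped to $c$ and $wa$ to $c'$, then an $a$-step leads from $c$ to $c'$, and the stack content of $c'$ has length at most $H(c,a)$;
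\item every word of $L(\aut)$ of length at most $k$ is mapped to a configuration with a final state.
\end{itemize}
There are finitely many tables of each depth, and they can be computed.

If $\aut$ is HD, repeated use of Lemma~\ref{lem:short} maps each prefix $w$ of a word in $L(\aut)$ to an HD configuration with language $w^{-1}L(\aut)$. An HD configuration whose language contains $\eps$ has a final state, so we obtain tables of every depth. Conversely, if tables of every depth exist, K\"onig's lemma gives an infinite chain of tables extending each other. Its union yields a strategy that accepts all of $L(\aut)$. So $\aut$ is HD if and only if a table of depth $k$ exists for every $k$.
\end{proof}

\section{Succinctness}\label{sec:succ}

We can now state the main result.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item $\gap(\PDA,\HD)\approx\gap(\FA,\HD)\approx\beta$. The lower bound holds for co-finite languages and PDA with at most two accepting runs per word.
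\item $\gap(\HD,\FA)\approx\beta$. The lower bound holds for languages that are unions of two DCFL.
\item Even when restricted to DCFL, $\gap(\HD,\FA)$ has no computable upper bound. In particular, neither has $\gap(\HD,\DPDA)$.
\end{enumerate}
Each gap in (1) and (2) has Turing degree $\mathbf 0''$ and eventually exceeds every total function computable from $\mathbf 0'$. Every upper bound on one of these gaps computes $\mathbf 0''$.
\end{thm}

We prove the upper bounds first and then treat the two lower bounds in turn.

\subsection{Upper bounds}

\begin{lem}\label{lem:upper}
If $\mathcal X$ and $\mathcal Y$ are $\Sigma_2$ classes of PDA, then $\gap(\mathcal X,\mathcal Y)\preceq\beta$, and $\gap(\mathcal X,\mathcal Y)$ is computable from $\mathbf 0''$.
\end{lem}

\begin{proof}
Write membership of $\aut'$ in $\mathcal Y$ as $\exists j\,R(\aut',j)$, with $R$ in $\Pi_1$. Given $\aut$, list all pairs $(\aut',j)$. Call a pair \emph{refuted} if $R(\aut',j)$ fails or $L(\aut')\ne L(\aut)$. The refuted pairs are c.e., so the set
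\[
\{\text{size of }\aut'\mid\text{for some $j$, all pairs listed before $(\aut',j)$ are refuted}\}
\]
is c.e., with an index computable from $\aut$. If $\aut$ has an equivalent in $\mathcal Y$, this set is finite and contains the size of such an equivalent. So $\gap(\mathcal X,\mathcal Y)(n)\le\beta(t(n))$, where $t(n)$ is the largest index obtained from a PDA of size at most $n$.

For the second claim, the statements ``$\aut\in\mathcal X$'', ``$\aut$ has an equivalent in $\mathcal Y$'' and ``$\aut$ has an equivalent in $\mathcal Y$ of size at most $s$'' are all $\Sigma_2$.
\end{proof}

The classes $\PDA$ and $\DPDA$ are decidable, $\FA$ is $\Sigma_2$ by definition, and $\HD$ is $\Pi_1$ by Theorem~\ref{thm:pi1}. So the lemma covers all our gaps, and also $\gap(\PDA,\DPDA)$. The last paragraph of Theorem~\ref{thm:main} then follows from (1), (2) and Lemma~\ref{lem:beta}(2).

\subsection{PDA versus HD-PDA}

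An HD-PDA for a co-finite language cannot reject a very long word.

\begin{lem}\label{lem:cofinite}
There is a computable $\ell$ such that every HD-PDA of size at most $s$ with a co-finite language accepts all words of length at least $\ell(s)$.
\end{lem}

\begin{proof}
Consider the following game on an arbitrary PDA $\aut$, starting in its initial configuration. In each round, Challenger names a letter $a$ and Resolver answers with an $a$-step. She loses if she cannot. Resolver wins a play if she \emph{commits} at the end of some round, and this round and all later ones end in final states.

Store the pending letter and the commitment in the state, let Resolver pick her transitions one at a time, and require her to complete infinitely many rounds after committing. This gives a B\"uchi game on a pushdown graph, whose winner is computable~\cite{Wal01}. The same holds, for each $k$, for the variant in which she must commit within $k$ rounds.

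If Resolver wins the game, then she wins the variant for some $k$. This follows from K\"onig's lemma, as Challenger has finitely many choices per round. We can find such a $k$ by search, and $\aut$ accepts all words of length at least $k$. Let $\ell(s)$ be the largest $k$ found for a PDA of size at most $s$ on which Resolver wins.

Finally, Resolver does win if $\aut$ is HD and $L(\aut)$ is co-finite. She follows a strategy that accepts all of $L(\aut)$, and commits once the input is longer than every rejected word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The transcripts of $M_e$ with no error at any odd $j$ form a DCFL: for each odd $j\ge3$, a DPDA pushes $a^{c_{j-1}}$ and compares it with $a^{c_j}$ at the rate $\rho_{j-1}$. The same is true for even $j$. As DCFL are effectively closed under complement, the complement $I_e$ of the set of error-free transcripts is effectively a union of two DCFL. So $I_e$ is recognised by a PDA with at most two accepting runs per word, whose size $\sigma(e)$ is computable.

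Let $W_e$ be finite and $x\in W_e$. By (M1), $I_e$ is co-finite and omits a word of length at least $x$. Being regular, it has an HD-PDA, hence one of size at most $\gap(\FA,\HD)(\sigma(e))$. Lemma~\ref{lem:cofinite} gives $x\le\ell(\gap(\FA,\HD)(\sigma(e)))$. By Lemma~\ref{lem:beta}(1), $\beta\preceq\gap(\FA,\HD)$. Finally, $\gap(\FA,\HD)\le\gap(\PDA,\HD)\preceq\beta$.
\end{proof}

\subsection{HD-PDA versus finitely ambiguous PDA}

We associate a language $K_M$ with each machine $M$. An HD-PDA for it stores a transcript, followed by further blocks, and compares the rest of the input with one of several options. Two deterministic options suffice whenever the transcript has an error. The remaining options matter only for error-free transcripts, where they force any small PDA to be infinitely ambiguous.

Order $\{0,1,2\}^*$ lexicographically, with $0<1<2$ and with prefixes smaller than their extensions. For natural numbers $s_1,\dots,s_m$, let
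\[
\langle s_1,\dots,s_m\rangle=2^{s_1}1\;0^{s_2}1\;2^{s_3}1\;0^{s_4}1\cdots
\]
be the word with $m$ \emph{slots}, where exponents denote repetition. Two such words are compared at the first slot in which they differ. In an odd slot the larger number gives the larger word, and in an even slot the smaller number does.

Consider the words
\[
z=x\;0^g1\;0^{y_1}1\cdots0^{y_r}1\qquad(r\ge1,\ g\geq 0,\ y_i\ge0),
\]
where $x=a^{c_1}o_1\cdots o_{n-1}a^{c_n}$ is a transcript of $M$. Let $D=900$. The \emph{options} of $z$ are
\begin{align*}
A_i(z)&=\langle Dc_1,\dots,Dc_n\rangle\;0^g1\;0^{y_i}1\qquad(1\le i\le r),\\
B(z)&=\Bigl\langle\frac{Dc_2}{\rho_1},\dots,\frac{Dc_n}{\rho_{n-1}},\,y_1\Bigr\rangle,\\
C(z)&=\Bigl\langle\frac{Dc_3}{\rho_1\rho_2},\dots,\frac{Dc_n}{\rho_{n-2}\rho_{n-1}}\Bigr\rangle.
\end{align*}
All entries are integers, since $30/\rho(o)$ is an integer for every operation $o$. Define
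\[
K_M=\{z^R\,\$\,v\mid z\text{ as above},\ v\in\{0,1,2\}^*,\ v\le\text{some option of }z\}.
\]

\begin{lem}\label{lem:KHD}
From $M$ one can compute an HD-PDA for $K_M$.
\end{lem}

\begin{proof}
The automaton pushes $z^R$ and checks its regular format in the state. On reading $\$$, it chooses $A$, $B$ or $C$. It then pops $z$ from left to right and generates the chosen option letter by letter. This needs only finite control, because each entry is a block length times a constant determined by at most two operations just popped. For $A$, it also chooses the block $0^{y_i}1$ by popping the earlier ones with $\eps$-transitions.

Each generated letter is compared with the next input letter. If they are equal, the automaton continues. If the input letter is smaller, it enters a sink that accepts $\{0,1,2\}^*$. If the input letter is larger, or the option is exhausted, it blocks. All states entered from the $\$$ onwards are final.

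This PDA recognises $K_M$. The strategy that follows the largest option of $z$ accepts all of $K_M$, and it depends only on the input before the $\$$.
\end{proof}

Call $z$ \emph{good} if $x$ is error-free and $y_1\le Dc_n$.

\begin{lem}\label{lem:best}
If $z$ is good, its largest option is $A_i(z)$ for an $i$ that minimises $y_i$. If $x$ is error-free and $z$ is not good, its largest option is $B(z)$. If $x$ has an error, the largest option is $B(z)$ or $C(z)$. Which of the two it is depends only on the position of the first error, and on whether that block is too long or too short.
\end{lem}

\begin{proof}
If $x$ is error-free, all $A_i(z)$ agree with $B(z)$ in the first $n-1$ slots, and $C(z)$ is a prefix of them. Slot $n$ is odd, so $B(z)$ is the largest option exactly when $y_1>Dc_n$. Otherwise, the largest option is the $A_i(z)$ with the shortest last block.

Now let the first error be at $j$, and put $\lambda=c_j/(\rho_{j-1}c_{j-1})\ne1$. All options agree in the slots before $j-2$. In slot $j-2$, the options $A_i$ and $B$ have the entry $Dc_{j-2}$, whereas $C$ has $\lambda Dc_{j-2}$. In slot $j-1$, the options $A_i$ have $Dc_{j-1}$, whereas $B$ has $\lambda Dc_{j-1}$. These two slots have opposite parities. If the factor $\lambda$ makes the word larger in slot $j-2$, then $C$ is the largest option. Otherwise, $C$ falls below all other options in slot $j-2$, and $B$ rises above all $A_i$ in slot $j-1$.
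\end{proof}

\begin{lem}\label{lem:simple}
If $M$ has finitely many halting computations, then $K_M$ is a union of two DCFL. If $M$ has finitely many computations, then $K_M$ is a DCFL.
\end{lem}

\begin{proof}
A DPDA can evaluate any regular property of $z$ while pushing $z^R$. If there are finitely many halting computations, the good words form a regular set. On this set, $\min_i y_i\le y_1\le Dc_n$ is bounded, so a finite automaton can compute this minimum. Let one DPDA follow the largest $A_i(z)$ if $z$ is good, and $B(z)$ otherwise. Let a second DPDA always follow $C(z)$. By Lemma~\ref{lem:best}, the union of their languages is $K_M$.

Suppose that $M$ has finitely many computations. If the first error of $x$ is at $j$, then $o_1\cdots o_{j-1}$ is a computation, and it determines $c_1,\dots,c_{j-1}$ and the correct value of $c_j$. So a finite automaton can find the position and direction of the first error. By Lemma~\ref{lem:best}, a single DPDA can then follow the largest option.
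\end{proof}

For the lower bound, we need a variant of the Bader--Moura pumping lemma~\cite{BM82} whose threshold is linear in the number of excluded positions. We view a derivation tree in Chomsky normal form as a full binary tree labelled by variables, whose leaves are the positions of the word. A \emph{pump} is a pair of nodes with the same label, one strictly below the other. It \emph{contains} the leaves that lie below the upper node but not below the lower one. These leaves form two intervals, the left and the right \emph{side} of the pump, either of which may be empty. Deleting or repeating a pump yields another derivation tree.

\begin{lem}\label{lem:pump}
Consider a full binary tree labelled with $N$ labels, and let $p=N2^{2N+2}$. Suppose that $m\ge1$ leaves are excluded and that more than $pm$ other leaves are marked. Then there are pumps $(\nu_1,\nu_2)$ and $(\nu_2,\nu_3)$, each of which contains no excluded leaf and between $1$ and $p$ marked leaves.
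\end{lem}

\begin{proof}
Suppose first that some subtree without excluded leaves has more than $2^{2N}$ marked leaves. Descend from its root, always moving to a child with at least half of the marked leaves. This path passes at least $2N+1$ nodes both of whose children have marked leaves. The last $2N+1$ of these nodes have at most $2^{2N+1}\le p$ marked leaves below them. Three of them carry the same label, and these are as required.

Otherwise, consider the nodes that have an excluded leaf below them, including these leaves themselves. They form a tree with $m$ leaves and $m-1$ branching nodes. Its other nodes form at most $2m-1$ chains. Every marked leaf lies in a subtree that hangs off a chain node, and each such subtree has at most $2^{2N}$ marked leaves. Since $pm\ge(2m-1)\cdot2N\cdot2^{2N}$, some chain has $2N+1$ nodes whose hanging subtrees have marked leaves. Take $2N+1$ successive nodes of this kind. Three of them carry the same label. Each of the two resulting pumps contains at least one and at most $2N\cdot2^{2N}\le p$ marked leaves, and no excluded leaf.
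\end{proof}

\begin{lem}\label{lem:amb}
There is a computable function $\ell'$ with the following property. If $K_M$ is generated by a finitely ambiguous grammar in Chomsky normal form with $N$ variables, then every halting computation of $M$ has length less than $\ell'(N)$.
\end{lem}

\begin{proof}
Put $p=N2^{2N+2}$, $s=6p+1$, $J=s(1+p!)$ and $\ell'(N)=2J$. Note that $J>2s$. Assume that some halting computation has length at least $2J$. Its transcript $x$ then satisfies $Dc_n\ge2J$. For every $r\ge2$, we construct a word with $r$ derivation trees, which contradicts finite ambiguity.

Let $V=\langle Dc_1,\dots,Dc_n\rangle$. For a nonempty tuple $y=(y_1,\dots,y_r)$, let
\[
w(y,g,g',k)=1\,0^{y_r}\cdots1\,0^{y_1}\;1\,0^{g}\;x^R\,\$\,V\;0^{g'}1\;0^{k}1 .
\]
We speak of the $y_i$-blocks, the left and the right \emph{guard} ($0^g$ and $0^{g'}$), and the $k$-block. If $y_1\le2J$, then Lemma~\ref{lem:best} gives
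\begin{equation}\label{eq:mem}
w(y,g,g',k)\in K_M\iff g'>g,\ \text{ or }\ g'=g\text{ and }k\ge\min_l y_l .
\end{equation}
For $1\le i\le r$, let $w_i=w(y,g,g,s)$, where $y_i=s$ and $y_l=J$ for all $l\ne i$. Here $g$ is the same for all $i$, and exceeds $p$ times the number of letters of $w_i$ outside the guards. By~\eqref{eq:mem}, $w_i\in K_M$. Fix a derivation tree for $w_i$.

\smallskip
\emph{Step 1: shielding the transcript.}
Mark the left guard, exclude all letters outside the two guards, and take a pump from Lemma~\ref{lem:pump}. If it contained no letter of the right guard, repeating it would lengthen only the left guard, contradicting~\eqref{eq:mem}. So its upper node $\nu$ derives a factor that starts in the left guard and ends in the right guard.

\smallskip
\emph{Step 2: a pump linking the $y_i$-block with the $k$-block.}
Treat $\nu$ as a leaf. Exclude $\nu$, the two letters $1$ around the $y_i$-block, the letter $1$ before the left guard, and the two letters $1$ around the $k$-block. These are at most six leaves. Mark the $s>6p$ letters of the $y_i$-block. Lemma~\ref{lem:pump} gives two consecutive pumps. Their left sides together form an interval without excluded leaves, and so do their right sides. One of these two intervals contains a marked leaf, so it lies inside the $y_i$-block.

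Neither pump can lie entirely inside the $y_i$-block, since repeating it once would give $\min_l y_l>s=k$, contradicting~\eqref{eq:mem}. Hence each pump has one nonempty side in the $y_i$-block and one nonempty side in the other interval, which is disjoint from that block. We rule out three locations for this other interval.
\begin{itemize}
\item It lies in the left guard. Repeating a pump once makes $g>g'$, contradicting~\eqref{eq:mem}.
\item It lies in the right guard. Deleting a pump makes $g'<g$, contradicting~\eqref{eq:mem}.
\item It lies among the other $y$-blocks and their separators. Doubling a factor without a $1$ just lengthens a block. Doubling a factor that contains a $1$, with $u$ leading and $u'$ trailing zeros, creates one new block of length $u+u'$ and otherwise only blocks of length $J$. If both pumps have a $1$ in this interval, then the trailing zeros of the first factor and the leading zeros of the second number $J$ in total. So one of the two factors has $u+u'\ge J/2>s$. In every case, one of the pumps can be repeated once so that all $y$-blocks have lengths in $(s,2J]$. As $k=s$, this contradicts~\eqref{eq:mem}.
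\end{itemize}
So the other interval lies in the $k$-block. We obtain a pump whose left side is $0^d$ in the $y_i$-block, with $1\le d\le p$, and whose right side is $0^{d'}$ in the $k$-block. By~\eqref{eq:mem}, repeating it once gives $s+d'\ge s+d$, and deleting it gives $s-d'\ge s-d$. Thus $d'=d$.

\smallskip
\emph{Step 3: counting trees.}
As $d$ divides $J-s$, inserting $(J-s)/d$ further copies of this pump gives a derivation tree $t_i$ for the word $w((J,\dots,J),g,g,J)$. This word does not depend on $i$.

Let $\mu_i$ and $\mu_i'$ be the top and bottom nodes of the repeated pump in $t_i$. Both derive factors that contain the $\$$. The factor of $\mu_i$ starts in the $y_i$-block and contains more than $J-s\ge s$ letters of the $k$-block. The factor of $\mu_i'$ contains the letter $1$ that follows the $y_i$-block, and at most $s$ letters of the $k$-block.

For $i<j$, the factor of $\mu_j'$ therefore starts further left than that of $\mu_i$, and the factor of $\mu_i$ ends further right than that of $\mu_j'$. The two factors overlap without being nested, which cannot happen within one tree. So $t_1,\dots,t_r$ are pairwise distinct.
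\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
The translation into grammars is effective, and there are finitely many PDA of each size. So Lemma~\ref{lem:amb} yields a computable nondecreasing $\ell''$ with the following property: if $K_M$ has a finitely ambiguous PDA of size at most $s$, then all halting computations of $M$ have length at most $\ell''(s)$.

For (2), let $\sigma(e)$ be the size of the HD-PDA for $K_{M_e}$ from Lemma~\ref{lem:KHD}. Let $W_e$ be finite and $x\in W_e$. By (M1) and Lemma~\ref{lem:simple}, $K_{M_e}$ is a union of two DCFL, so it has a finitely ambiguous PDA. Hence $x\le\ell''(\gap(\HD,\FA)(\sigma(e)))$. Lemma~\ref{lem:beta}(1) gives $\beta\preceq\gap(\HD,\FA)$, and Lemma~\ref{lem:upper} gives the converse.

For (3), suppose that a computable $f$ bounds $\gap(\HD,\FA)$ on DCFL. Given a Turing machine $T$, compute the size $s$ of the HD-PDA for $K_{M_T}$. If $T$ halts, then $K_{M_T}$ is a DCFL by (M2) and Lemma~\ref{lem:simple}. So $T$ halts within $\ell''(f(s))$ steps, and the halting problem is decidable, a contradiction. The claim about DPDA follows, because they can be effectively turned into finitely ambiguous PDA.
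\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined the growth of the gap between PDA and HD-PDA, and of both gaps between HD-PDA and finitely ambiguous PDA. All three grow like $\beta$, which by Lemma~\ref{lem:upper} is the maximum for any two $\Sigma_2$ classes of PDA. In particular, $\gap(\PDA,\DPDA)\preceq\gap(\PDA,\HD)$: allowing the target automaton to be history-deterministic does not reduce the worst-case cost of determinisation on this scale.

The following questions are not settled here.
\begin{itemize}
\item What is the exact growth of $\gap(\HD,\DPDA)$? We have shown that it has no computable bound and that it is $\preceq\beta$. Our witnesses for the growth $\beta$ are unions of two DCFL, and we do not know how to replace them by DCFL. Doing so would show that equivalence of an HD-PDA and a DPDA is undecidable. Indeed, if that problem is decidable, then Theorem~\ref{thm:pi1} makes $\gap(\HD,\DPDA)$ computable from $\mathbf 0'$.
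\item What is the exact growth of the gap from HD-PDA to unambiguous PDA? Our results give the same two bounds.
\item The HD-PDA of Lemma~\ref{lem:KHD} have linearly many accepting runs. Does Theorem~\ref{thm:main}(2) remain true against polynomially ambiguous PDA?
\end{itemize}

\end{document}
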